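# Unbounded multistability with broken bilateral symmetry in a Kerr cavity driven by one Gaussian beam

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, at large detuning, a Kerr cavity driven by a single Gaussian beam $w$ soliton widths across has $\exp(w^{1+o(1)})$ mutually distinguishable stable stationary states. The states that give the lower bound break the left-right symmetry: they are chains of solitons trapped on one flank of the beam. An upper bound shows that the exponent is sharp. We also derive an asymptotic formula for the drive level at which the trapping occurs.

---

A state that lacks a symmetry of its governing law cannot occur alone. When the symmetry is a reflection, the smallest outcome is a mirror pair, perhaps accompanied by a symmetric state. Symmetry does not say how many such pairs there are. Here we show that a Kerr cavity, driven by a beam with a single maximum, has a number of stable pairs that grows almost exponentially with the width of the beam.

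Torres, Boyce and Chiao [1] found numerically three stable states of such a cavity, two of them asymmetric. The temporal version of this symmetry breaking was later observed [2] and analyzed by a numerically evaluated center-manifold reduction [3]. Hendry *et al.* [4] found numerically that, under a broad drive, a soliton settles where the drive takes a critical value, at which its drift coefficient [5] vanishes. States with two and three solitons have been reported under pulsed driving [6]. On the rigorous side, Bengel [7] proved soliton stability for a uniform drive. Bengel and de Rijk constructed stable even multi-solitons for a uniform drive [8], and stable multi-solitons pinned in different periods of a periodic drive [9]. In both constructions the number of solitons is fixed in advance. None of these works determines how many stable states one localized beam can hold.

We use the known binding of solitons by oscillating tails [10], and a reduction to soliton positions in the tradition of [11,12]. The new ingredients are a proof that the critical level of [4] exists on the stable soliton branch, and a tension variable that controls chains almost as long as the beam.

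The field obeys the Lugiato–Lefever equation [13], which in the notation of [1] reads

$$\Psi_\tau=\tfrac i2\Psi_{\xi\xi}-i\theta\Psi+i|\Psi|^2\Psi+\Gamma(qe^{-\xi^2}-\Psi).$$

Put $\epsilon=\Gamma/\theta$, $\delta=(2\theta)^{-1/2}$, $h=q\delta$, $x=\xi/\delta$, $t=\theta\tau$ and $u=\delta\Psi$. Then

$$u_t=i(u_{xx}-u+2|u|^2u)+\epsilon(f-u),\qquad f(x)=g(\delta x),\quad g(X)=he^{-X^2}.\tag{1}$$

Widening the beam at fixed laser frequency and peak intensity keeps $\epsilon$ and $h$ fixed and increases $w=1/\delta$. In [1], transverse effects were expected to be negligible in this limit.

We call a stationary state in $H^1(\mathbb R)$ *stable* if it is exponentially asymptotically stable in $H^1$. We call two states *distinguishable* if they differ by at least $1/2$ in the supremum norm. Let $p_\uparrow\sim\sqrt{2/27}\,/\epsilon$ be the up-switching drive for plane waves.

**Theorem.** *For every sufficiently small $\epsilon>0$ there is a level $p_c=2/\pi+O(\epsilon^2)$ with the following property. Fix $h\in(p_c,p_\uparrow)$ and $0<\sigma<1$. For all sufficiently small $\delta$:*

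*(i) Equation (1) has a stable even state that contains no soliton.*

*(ii) It has at least $\exp(\delta^{-1+\sigma})$ mirror pairs of stable states that are not even. All these states are mutually distinguishable. Each is a chain of solitons on one flank of the beam, located where $f=p_c+o(1)$.*

*(iii) Every family of mutually distinguishable stationary states has at most $\exp(C/\delta)$ members, with $C=C(\epsilon,h)$.*

We identify $u$ with $(\mathrm{Re}\,u,\mathrm{Im}\,u)$ and write $J$ for multiplication by $i$. The right side of (1) is $\mathcal F(u)=Ju''+n(u)+\epsilon f$, where the cubic polynomial map $n$ extends to $\mathbb C^2$. Its linearization is $\mathcal L[u]=J\partial_x^2+n'(u)$. The pairing $\langle a,b\rangle=\int a\cdot b\,dx$ is bilinear.

We begin with the plane waves $B(p)$ of a constant drive $p$. Their intensity $I=2|B|^2$ satisfies $I[(1-I)^2+\epsilon^2]=2\epsilon^2p^2$. On the lower branch, $0\le p<p_\uparrow$, we have $I<1/2$ and $(1-I)(1-3I)+\epsilon^2>0$. A perturbation of wavenumber $\varkappa$ has growth rates

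$$\lambda=-\epsilon\pm\sqrt{-(\varkappa^2+1-I)(\varkappa^2+1-3I)}.\tag{2}$$

The product of the two factors increases with $\varkappa^2$, so $\mathrm{Re}\,\lambda<0$ on the whole lower branch.

Next we construct the soliton of a constant drive close to its existence threshold. Let $\phi=\mathrm{sech}\,x$, $L_-=-\partial_x^2+1-2\phi^2$ and $L_+=L_--4\phi^2$. We shall use

$$\begin{gathered}L_-\phi=0,\qquad L_-(x\phi)=-2\phi',\qquad L_-\phi^2=4\phi^4-3\phi^2,\\ L_+\phi=-4\phi^3,\qquad L_+(x\phi)'=-2\phi,\qquad L_+(1-2\phi^2)=1.\end{gathered}$$

Write $U=P+i\epsilon Q$ and $\nu=\epsilon^2$. The stationary equations, with a normalization that defines a parameter $\beta$, are

$$\begin{gathered}P''-P+2(P^2+\nu Q^2)P=\nu Q,\qquad Q''-Q+2(P^2+\nu Q^2)Q=p-P,\\ \textstyle\int\phi^2Q=\frac\pi2(\beta-1).\end{gathered}\tag{3}$$

We work with even functions equal to a constant plus an element of $H^2$ with weight $\cosh(x/2)$. At $\nu=0$ the solution is $P=\phi$, $p=2/\pi$, $Q=Q_0$, where $L_-Q_0=\phi-2/\pi$ and $\partial_\beta Q_0=\phi$.

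In this space $L_+$ is invertible, and $L_-$ has kernel and cokernel spanned by $\phi$. The linearization of (3) in $(P,Q,p)$ is therefore triangular and invertible. The implicit function theorem gives a solution analytic in $(\beta,\nu)$, for $0\le\beta\le3$ and small $\nu$.

Write $P=\phi+\nu P_1+O(\nu^2)$ and $p=2/\pi+\nu m(\beta)+O(\nu^2)$. At order $\nu$,

$$L_+P_1=2\phi Q_0^2-Q_0,\qquad \pi m=\int(\phi P_1+4\phi^2Q_0P_1+2\phi Q_0^3).$$

The identities above give

$$\partial_\beta P_1=L_+^{-1}(4\phi^2Q_0-\phi)=-Q_0-\tfrac2\pi(1-2\phi^2),\qquad \int4\phi^3P_1=\int(\phi Q_0-2\phi^2Q_0^2).$$

Hence

$$\begin{aligned}\pi m'&=\int(\phi+4\phi^2Q_0)\,\partial_\beta P_1+\int(4\phi^3P_1+6\phi^2Q_0^2)\\&=\frac8\pi\int(2\phi^4-\phi^2)Q_0=\frac4\pi\int\phi^2(L_-Q_0+Q_0)=2\Big(\beta-\frac8{\pi^2}\Big).\end{aligned}\tag{4}$$

The branch thus has a fold, $p=p_{\min}$, at $\beta=8/\pi^2+O(\nu)$.

We need the spectrum of this soliton for $\beta$ near $\pi^2/4$. We have $\mathcal L[U]=-J\mathsf L-\epsilon$, with $\mathsf L$ self-adjoint. At $\epsilon=0$, zero is an isolated eigenvalue of $J\mathsf L$ of algebraic multiplicity four, and the form of $\mathsf L$ is $H^1$-coercive on the complementary spectral subspace [14]. The rank of the spectral projection and the coercivity persist for small $\epsilon$.

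An eigenvector of $J\mathsf L$ on which this form is positive has an imaginary eigenvalue. Together with (2), this places the whole spectrum of $\mathcal L[U]$ on $\mathrm{Re}\,\lambda=-\epsilon$, except possibly for four small eigenvalues. With $\lambda=\epsilon(z-1)$, these satisfy

$$L_+^\nu y_1=\epsilon(4PQ-z)y_2,\qquad L_-^\nu y_2=\epsilon(4PQ+z)y_1,$$

where $L_+^\nu=-\partial_x^2+1-6P^2-2\nu Q^2$ and $L_-^\nu=-\partial_x^2+1-2P^2-6\nu Q^2$.

For even modes put $y_1=\epsilon\hat y_1$ and $y_2=\phi+\nu\hat y_2$, with $\hat y_2\perp\phi$. The resulting equations are analytic in $\nu$. At $\nu=0$ they are solvable exactly when

$$\big\langle4\phi^2Q_0+z\phi,\;L_+^{-1}(4\phi^2Q_0-z\phi)\big\rangle+\int(4\phi^3P_1+6\phi^2Q_0^2)=0.$$

Since $\langle\phi,L_+^{-1}\phi\rangle=-1/2$, the left side equals $\pi m'+(z^2-1)/2$. Thus $z^2=1-4(\beta-8/\pi^2)<0$. These two simple roots persist for small $\nu$ and give two eigenvalues with negative real part.

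On odd functions $L_-^\nu$ is invertible, and the problem becomes

$$\mathcal T(z)y_1:=\big[L_+^\nu-\nu(4PQ-z)(L_-^\nu)^{-1}(4PQ+z)\big]y_1=0.$$

Translation invariance gives $\mathcal T(1)P'=0$, and $\mathcal T(-1)$ is the transpose of $\mathcal T(1)$. So $z=-1$ is also an eigenvalue. Its eigenvector is analytic in $(\beta,\nu)$ in the weighted space, apart from the overall factor $\epsilon$ in $y_2$:

$$y_1=\phi'+O(\nu),\qquad y_2=\epsilon\,[Q_0'+x\phi+O(\nu)].$$

Here we used $L_-Q_0'=(4\phi Q_0+1)\phi'$. All four eigenvalues are now accounted for. *Zero is a simple eigenvalue of $\mathcal L[U]$, and the rest of its spectrum lies in $\mathrm{Re}\,\lambda<0$.*

The last eigenvector also determines the drift. The vector $Jy$ spans the kernel of the transpose of $\mathcal L[U]$, and $\langle Jy,U'\rangle=\epsilon+O(\epsilon^3)$. Let $Z=-U'$, and let $\psi$ be the multiple of $Jy$ with $\langle\psi,Z\rangle=1$. Then $\psi$ is odd and $\psi_1=Q_0'+x\phi+O(\nu)$.

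Integrating the equation for $Q_0$ gives $\int(Q_0+2/\pi)=\pi\beta$, and $\int x^2\phi=\pi^3/4$. The drift coefficient is therefore

$$\mathcal D:=\epsilon\int x\psi_1\,dx=\pi\epsilon\Big[\frac{\pi^2}4-\beta+O(\nu)\Big].\tag{5}$$

It has a simple zero at $\beta=\pi^2/4+O(\nu)$, where $dp/d\beta>0$ by (4). This zero defines $p_c$. We obtain $\mathcal D'(p_c)<0$ and

$$\frac{p_c}{p_{\min}}=1+\frac12\Big(\frac{\pi^2}4-\frac8{\pi^2}\Big)^2\epsilon^2+O(\epsilon^4).\tag{6}$$

This explains why the critical level found in [4] approaches the existence threshold at large detuning.

From now on $\epsilon$ is fixed, and constants may depend on $\epsilon$, $h$ and $\sigma$. We label the solitons by $p$ near $p_c$ and define $X_c>0$ by $g(X_c)=p_c$. Then

$$A(X):=\mathcal D(g(X))\,g'(X)\quad\text{satisfies}\quad A(X_c)=0,\quad A'(X_c)<0.\tag{7}$$

We turn to the force between two solitons. Put $W=U-B$, $\Omega=n'(U)-n'(B)$ and

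$$G(r,X)=\langle\psi,\;\Omega\,W(\cdot-r)\rangle,\qquad p=g(X).$$

At $p_c$ the tail obeys $W''=\mathsf SW+O(|W|^2)$, with $\mathsf S=Jn'(B)$. Since $I=O(\epsilon^2)$, the eigenvalues $1-2I\pm i\sqrt{\epsilon^2-I^2}$ of $\mathsf S$ are not real. Write them as $\kappa^2$ and $\bar\kappa^2$, where $\kappa=\mu+i\omega$, $\mu>0$ and $0<\omega=O(\epsilon)$.

Both $W$ and $\psi$ are nonzero decaying solutions of linear equations whose coefficients converge exponentially. Hence, as $x\to+\infty$,

$$W=\mathrm{Re}(\mathbf s\,e^{-\kappa x})+O(e^{-2\mu x}),\qquad J^T\psi=\mathrm{Re}(\mathbf s_*e^{-\kappa x})+O(e^{-2\mu x}).$$

Here $\mathbf s$ and $\mathbf s_*$ are nonzero right and left eigenvectors of $\mathsf S$ for $\kappa^2$. In particular $\mathbf s_*\cdot\mathbf s\ne0$ and $\bar{\mathbf s}_*\cdot\mathbf s=0$.

Since $\Omega\mathbf se^{\kappa x}=\mathcal L[U](\mathbf se^{\kappa x})$, integration by parts gives $\langle\psi,\Omega\mathbf se^{\kappa x}\rangle=\kappa\,\mathbf s_*\cdot\mathbf s=:G_0\neq0$. Therefore

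$$G(r,X_c)=\tfrac12\big(G_0e^{-\kappa r}+\bar G_0e^{-\bar\kappa r}\big)+O(re^{-2\mu r}).\tag{8}$$

The differential equations are analytic, so these expansions extend to a thin complex strip. By the stable manifold theorem with parameters, $W$ and $\psi$ are also holomorphic in $p$ near $p_c$. They are uniformly $O(e^{-\mu_1|x|})$ there, with $\mu_1=0.95\mu$.

Set

$$k=\delta^{\sigma/2},\qquad \eta=k^{0.9}.$$

Choose two consecutive zeros $r_-$ and $r_+=r_-+2\pi/\omega$ at which the leading term of (8) increases, with $e^{-\mu r_\pm}\asymp k$. We call gaps near $r_-$ *short* and gaps near $r_+$ *long*. With $d=r_--1=O(\log(1/k))$, we have $d^2e^{-\mu_1d}\le\eta$.

For $|X-X_c|<k^{0.2}$, Cauchy's estimate gives $G(r,X)-G(r,X_c)=o(k)$ near $r_\pm$. So $G(\cdot,X)$ is invertible on a small fixed disc around each of $r_\pm$, with derivative of order $k$. This derivative is positive for real arguments, and the image contains a disc $|G|<ck$.

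We now reduce the stationary problem to the soliton positions. Consider any drive with $0\le f\le h$ and $|f'|+|f''|=O(k)$. Take finitely many positions $a_1<\dots<a_N$, with gaps $r_j=a_{j+1}-a_j\ge d$ and with $p_j=f(a_j)$ near $p_c$. Put

$$b=B(f),\qquad W_j=W(x-a_j;p_j),\qquad u^0=b+\sum_jW_j,$$

and define $Z_j$ and $\psi_j$ in the same way as $W_j$. Fix $\Lambda>0$. The following estimate is used repeatedly.

*For small $\delta$, $\mathrm{Re}\,\lambda\ge0$ and $|\lambda|\le\Lambda$, the map*

$$(v,c)\mapsto\Big((\mathcal L[u^0]-\lambda)v-\sum_jc_jZ_j,\ \ (\langle\psi_j,v\rangle)_j\Big)\tag{9}$$

*is invertible from $C_b^2\times\mathbb C^N$ onto $C_b\times\mathbb C^N$. In supremum norms its inverse is bounded independently of $N$, $\delta$ and $\lambda$.*

Suppose the bound fails along a sequence with $\delta\to0$. Normalize $\|v\|_\infty+\|c\|_\infty=1$, and translate to a point where $|v|$ or $|c_j|$ is bounded below. A subsequence converges locally to a nonzero bounded solution of one of two limit problems.

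The first is $(\mathcal L[B(p)]-\lambda)v=0$ with $0\le p\le h$, which (2) excludes. The second is $(\mathcal L[U]-\lambda)v=cZ$ with $\langle\psi,v\rangle=0$. In that case $v$ decays exponentially. Pairing with $\psi$ gives $c=0$, and the spectrum of $\mathcal L[U]$ then gives $v=0$. This proves the bound.

Without solitons, invertibility follows by deforming $f$ to zero. Finitely many solitons add a compact perturbation, which leaves the index zero. So (9) is invertible in general.

The estimate survives perturbations of small operator norm. Conjugation by $\cosh^{\pm1}\alpha(x-x_0)$ is such a perturbation if $\alpha\in(0,\mu_1/2)$ is small and fixed. The estimate therefore also holds with these weights, uniformly in $x_0$.

With $\hat n(b,W)=n(b+W)-n(b)$, the residual of the ansatz is

$$\mathcal F(u^0)=Jb''+\sum_l\big[\hat n(b,W_l)-\hat n(B(p_l),W_l)\big]+\Big[\hat n\Big(b,\sum_lW_l\Big)-\sum_l\hat n(b,W_l)\Big].\tag{10}$$

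It is uniformly $O(\eta)$. The contraction principle gives unique small $v$ and $V_j$, both $O(\eta)$, such that

$$\mathcal F(u^0+v)=\sum_jV_jZ_j,\qquad\langle\psi_j,v\rangle=0.\tag{11}$$

Their first and second derivatives with respect to $a\in\ell^\infty$ are bounded uniformly in $N$. If all the velocities $V_j$ vanish, $u=u^0+v$ is stationary. For the Gaussian drive it decays exponentially, by the weighted estimate. The case $N=0$ gives the state in (i), which is even by uniqueness.

Each velocity depends essentially on a bounded number of neighbors. Put $X_j=\delta a_j$ and move the origin to $a_j$. Keep only the solitons with $|l-j|\le\ell$, and replace the drive by

$$g(X+\gamma\chi(x)),\qquad X=X_j,\quad\gamma=\delta.$$

Here $\chi(x)=x$ for $|x|\le\ell(r_++1)$, while $\chi=O(d)$ and $\chi',\chi''=O(1)$ everywhere. We call this the *window* of soliton $j$.

Insert the solution of the window problem into the full problem (11), with zero velocities for the omitted solitons. The error is bounded everywhere, and is $O(e^{-\mu_1(\ell d-|x|)})$ for $|x|\le\ell d$. The estimate for (9) with weight $\mathrm{sech}\,\alpha x$ shows that the two values of $V_j$ differ by $O(e^{-\alpha\ell d})$. We fix $\ell$, independently of $\delta$, so that this is $O(\delta^{10})$.

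In the window we may let the gaps and $X$ vary in small fixed complex discs, and let $\gamma$ be complex with $|\gamma|\le k$. This perturbs (9) only slightly, so the window velocity is holomorphic in all these variables. To evaluate it, we pair (10) and (11) with $\psi_j$.

The terms containing $v$, and the terms $V_l\langle\psi_j,Z_l\rangle$ with $l\ne j$, are $O(\eta^2)$, because $\int|\psi_j|\,|u^0-U|=O(\eta)$. The term $Jb''$ and the summands with $l\ne j$ in the first sum of (10) also contribute $O(\eta^2)$.

The summand $l=j$ contributes $\gamma g'(X)\langle\psi,\Omega B'(p)x\rangle+O(\eta^2)$. Its leading part equals $\gamma A(X)$, because $\mathcal L[U](xB')=\Omega B'x-\epsilon(x,0)$.

The last bracket of (10) contributes $\langle\psi,\Omega(W_{j+1}+W_{j-1})\rangle+O(\eta^2)$. Indeed, its other terms contain three tails spanning two gaps, or two tails crossing one gap, or a tail times a variation of the drive. Replacing $p_{j\pm1}$ by $p$ also costs $O(\eta^2)$.

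As $\psi$ is odd, the window velocity is

$$G(r_j,X)-G(r_{j-1},X)+\gamma A(X)+O(k^{1.8}),$$

where a missing neighbor contributes nothing. Let $V_j^0$ be its value at $\gamma=0$. Schwarz's lemma on $|\gamma|\le k$ now gives, for the full chain,

$$\begin{aligned}V_j&=V_j^0(r,X_j)+\delta A(X_j)+\delta\mathcal E_j(r,X_j)+O(\delta^{10}),\qquad \mathcal E_j=O(k^{0.8}),\\ V_j^0&=G(r_j,X_j)-G(r_{j-1},X_j)+e_j,\qquad e_j=O(k^{1.8}).\end{aligned}\tag{12}$$

The functions $V_j^0$ and $\mathcal E_j$ are holomorphic and involve only the gaps in the window. By uniqueness, $V_j^0$ changes sign when the window is reflected.

The remainder $O(\delta^{10})$ has bounded second derivatives. By interpolation its Jacobian is $O(\delta^5)$ on $\ell^\infty$, and hence $O(\delta^4)$ on $\ell^2$ when $N\le1/\delta$.

The errors $e_j$ are the main obstacle. They may far exceed the force of the beam, and they need not cancel along the chain, since (1) has no variational structure. Reflection symmetry removes them, provided the long gaps are dilute.

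Take $N=\ell'(N_0+1)+1$, where the constant $\ell'$ is fixed below and $N_0$ is maximal with $N\le k/\delta$. Let each of the gaps numbered $\ell',2\ell',\dots,N_0\ell'$ be short or long at will, and let all others be short. This gives $2^{N_0}\ge\exp(\delta^{-1+\sigma})$ patterns. We claim that every pattern transmits a tension $T$ from one end to the other.

*There are functions $R_j(T,X)$, holomorphic for $|T|<c_0k$ and $|X-X_c|<k^{0.2}$ and real for real arguments, with $G(R_j,X)=T+O(k^{1.8})$. At $r_j=R_j(T,X)$, up to errors $O(\delta^{10})$,*

$$V_1^0=T,\qquad V_N^0=-T,\qquad V_j^0=0\quad(1<j<N).\tag{13}$$

To prove this, use the forces $F_l=G(r_l,X)$ as variables. By Cauchy's estimate, the derivatives of $e_j$ are $O(\vartheta)$, with $\vartheta=k^{0.8}$. We solve two model problems. The first is a half-infinite chain of short gaps $l\ge1$. The second is an infinite chain with one long gap at $l=0$ and with $F_{-l}=F_l$.

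In both we seek $F_l\to F_\infty$, with $V_j^0=0$ for $j\ge2$ in the first problem and for $j\ge1$ in the second. These conditions read

$$F_l=F_\infty+\sum_{j>l}e_j(F).\tag{14}$$

For the constant sequence $F_\infty$ and $j>\ell$, the window is symmetric, so $e_j=0$. Use the norm $\sup_l\vartheta^{-l/2\ell}|F_l-F_\infty|$. In it, the right side of (14) moves the constant sequence by $O(k^{1.4})$ and has Lipschitz constant $O(\vartheta^{1/2})$.

Equation (14) therefore has a holomorphic solution with $|F_l-F_\infty|\le Ck^{1.4}\vartheta^{l/2\ell}$. Substituting back also gives $F_l-F_\infty=O(k^{1.8})$.

In the second problem, reflection gives $V_j^0=0$ for $j\le0$ as well. In the first, the end velocity $T:=V_1^0=F_\infty+O(k^{1.8})$ can replace $F_\infty$ as the parameter. Its mirror image describes a right end, with velocity $-T$.

Now assign to each gap of the pattern the model solution belonging to the nearest end or long gap. All these solutions have the same limit $F_\infty$. The mismatch at the seams is thus $O(\vartheta^{(\ell'/2-\ell)/2\ell})$, which is $O(\delta^{10})$ for a large fixed $\ell'$. This proves (13).

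For an arbitrary chain with the given pattern, define local tensions by $r_j=R_j(T_j,X_j)$. Put $T_0=T_N=0$ and $\Delta_j=T_j-T_{j-1}$. For real arguments,

$$K_j:=\partial T_j/\partial r_j\asymp k,\qquad K_j>0,\qquad \partial T_j/\partial X_j=O(k^{0.8}).\tag{15}$$

First evaluate all the tensions in the window of soliton $j$ at the same point $X_j$. Then $V_j^0-\Delta_j$ is $O(k^{1.8})$, and by (13) it is $O(\delta^{10})$ when these tensions are equal. Taylor's formula writes it as a combination of their consecutive differences, with holomorphic coefficients $O(k^{0.8})$, plus a holomorphic term $O(\delta^{10})$.

Restoring the true points $X_l$ changes each tension by $O(\delta dk^{0.8})$, which we absorb in $\delta\mathcal E_j$. Equation (12) becomes

$$V_j=\Delta_j+\sum_{|l-j|\le\ell}\Theta_{jl}\Delta_l+\delta A(X_j)+\delta\mathcal E_j+O(\delta^{10}),\qquad\Theta_{jl},\,\mathcal E_j=O(k^{0.7}).\tag{16}$$

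Here $\Theta_{jl}$ and $\mathcal E_j$ are holomorphic in the window gaps, on fixed discs, and in $X_j$, on a disc of radius $k^{0.2}/2$. The remainder still has Jacobian $O(\delta^4)$.

We can now solve $V=0$. Take as unknowns $X_1,T_1,\dots,T_{N-1}$, in the box $|X_1-X_c|\le k^{0.6}$, $|T_j|\le k^{1.5}$. They determine the positions recursively, and $X_j-X_1=O(kd)$. The vector $\tilde V=(1+\Theta)^{-1}V$ has components

$$\tilde V_j=\Delta_j+\delta A(X_1)+O(\delta k^{0.7}).$$

Its mean $\bar V$ and its partial sums are

$$\bar V=\delta A(X_1)+O(\delta k^{0.7}),\qquad\sum_{i\le j}(\tilde V_i-\bar V)=T_j+O(k^{1.7})\quad(j<N).$$

By (7), each of these $N$ continuous functions has opposite signs on the corresponding pair of faces of the box. The Poincaré–Miranda theorem gives a common zero. At this zero $V=0$ and $\Delta_j=O(\delta k^{0.7})$. Every pattern therefore yields a stationary state.

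These states lie on the right flank, and their mirror images lie on the left. Since $|W|=\phi+O(\epsilon)$, two states at distance less than $1/2$ have their soliton centers paired within distance $2$. Their gaps then differ by at most $4$, whereas $r_+-r_-=2\pi/\omega$ is large. Hence none of the states is even, and all are mutually distinguishable.

It remains to prove their stability. We first treat large $\lambda$, following the strategy of [7,15]. Let $\mathcal L=\mathcal L[u]$, where $|u|\le2$, and let $(\lambda-\mathcal L)y=\varphi$ with $\mathrm{Re}\,\lambda\ge0$. For $y_\pm=y_1\pm iy_2$,

$$\begin{aligned}(\lambda+\epsilon)y_+&=i(\partial_x^2-1+4|u|^2)y_++2iu^2y_-+\varphi_+,\\(\lambda+\epsilon)y_-&=-i(\partial_x^2-1+4|u|^2)y_--2i\bar u^2y_++\varphi_-.\end{aligned}$$

Take Hermitian $L^2$ products with $y_+$ and $y_-$. The coupling terms have equal real parts, so

$$\epsilon\,\big|\|y_+\|^2-\|y_-\|^2\big|\le C\|\varphi\|\|y\|.$$

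The same products bound each of $\mathrm{Im}\,\lambda\,\|y_+\|^2$, $-\mathrm{Im}\,\lambda\,\|y_-\|^2$ and $\mathrm{Re}\,\lambda\,\|y\|^2$ from above by $C\|y\|^2+C\|\varphi\|\|y\|$. Hence $\|y\|\le C\|\varphi\|$ for $|\lambda|\ge\Lambda$, with $\Lambda$ independent of $\delta$. This is the $\Lambda$ used in (9).

Since $u$ decays, $\mathcal L-\lambda$ is Fredholm of index zero for $\mathrm{Re}\,\lambda\ge0$. Only eigenvalues with $|\lambda|\le\Lambda$ remain to be excluded. For $N=0$ the invertibility of (9) excludes them.

For a chain, let $M_{jl}=\partial V_j/\partial a_l$ and $Y_l=\partial(u^0+v)/\partial a_l$. Differentiating (11) at $V=0$ gives

$$\mathcal L(Y_l-Z_l)-\sum_jM_{jl}Z_j=-\mathcal LZ_l=o(1)\,e^{-\alpha|x-a_l|},\qquad\langle\psi_j,Y_l-Z_l\rangle=o(1)\,e^{-\alpha|a_j-a_l|}.$$

The weighted estimate for (9) yields $|Y_l-Z_l|\le o(1)e^{-\alpha|x-a_l|}$.

The matrix $\langle\psi_j,Y_l\rangle$ is thus close to the identity. So any eigenfunction with $\mathrm{Re}\,\lambda\ge0$ can be written $y=\sum_l\zeta_lY_l+y^\perp$, with $\langle\psi_j,y^\perp\rangle=0$. Then

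$$(\mathcal L-\lambda)y^\perp+\sum_j\big((M-\lambda)\zeta\big)_jZ_j=\lambda\sum_l\zeta_l(Y_l-Z_l).$$

Apply the weighted inverse of (9) to each term on the right. This shows that $\zeta\ne0$ and that

$$M\zeta=\lambda(1+E)\zeta,\qquad|E_{jl}|\le o(1)\,e^{-\alpha|a_j-a_l|}.\tag{17}$$

In particular $E=o(1)$ on $\ell^2$, uniformly in $N$.

We compute $M\zeta$ by differentiating (16) in the direction $\zeta$. Denote this derivative by a dot, and put $(D\zeta)_j=\zeta_{j+1}-\zeta_j$. By (15),

$$\dot T_j=K_j(D\zeta)_j+O(\delta k^{0.8})\zeta_j.$$

Cauchy's estimates and $\Delta_j=O(\delta k^{0.7})$ give, in $\ell^2$,

$$\|\dot\Theta\Delta+\delta\dot{\mathcal E}\|\le C\delta k^{0.7}\big(\|D\zeta\|+\delta k^{-0.2}\|\zeta\|\big).$$

Multiply $M\zeta$ by $(1+\Theta)^{-1}$, pair with $\bar\zeta$, and sum the term $\dot\Delta$ by parts. The result is

$$\bar\zeta\cdot(1+\Theta)^{-1}M\zeta=-\mathcal Q+O\big(\delta k^{0.7}\|\zeta\|\|D\zeta\|+\delta^2k^{0.5}\|\zeta\|^2\big),$$

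$$\mathcal Q=\sum_jK_j|(D\zeta)_j|^2+\delta^2|A'(X_c)|\,\|\zeta\|^2>0.$$

The first part of $\mathcal Q$ is the elasticity of the chain, and the second is the trapping by the beam. The error is $O(k^{0.2}\mathcal Q)$. Equation (17) therefore gives

$$\lambda\,(1+o(1))\|\zeta\|^2=-(1+o(1))\,\mathcal Q,$$

which contradicts $\mathrm{Re}\,\lambda\ge0$.

The resolvent of $\mathcal L$ thus exists and is bounded on the closed right half-plane. By Prüss's theorem [16], this implies exponential decay of the semigroup on the Hilbert space $L^2$. Decay follows on the domain $H^2$, and by interpolation on $H^1$. The nonlinear remainder is quadratically small in the algebra $H^1$, so Duhamel's formula gives nonlinear stability. This proves (i) and (ii). The same argument with $N=1$, where there are no gaps, gives a stable single-soliton pair, and with (i) a tristability of the kind seen in [1].

Finally we prove the upper bound. For any stationary $u\in H^1$, define

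$$\mathcal J=\mathrm{Im}(\bar uu'),\qquad\mathcal H=|u'|^2+|u|^4-|u|^2-2\epsilon f\,\mathrm{Im}\,u.$$

Equation (1) gives

$$\mathcal J'=\epsilon(f\,\mathrm{Re}\,u-|u|^2),\qquad\mathcal H'=-2\epsilon(\mathcal J+f'\,\mathrm{Im}\,u).\tag{18}$$

Suppose that $\mathcal H$ has a large maximum $E_0$ at $x_0$. Then $u=O(E_0^{1/4})$ and $u'=O(E_0^{1/2})$ everywhere, and $\mathcal J(x_0)=O(E_0^{1/4})$. By (18), $\mathcal H=E_0-O(E_0^{1/2})$ on $[x_0,x_0+1]$, and

$$0\ge\mathcal H(x_0+1)-\mathcal H(x_0)=2\epsilon^2\int_0^1(1-s)|u(x_0+s)|^2ds+O(E_0^{1/4}).$$

On $[x_0,x_0+\frac12]$ we get $\int|u|^2=O(E_0^{1/4})$, and hence $\int|u|^4=O(E_0^{3/4})$. Multiplying the stationary equation by $\bar u$ and integrating over this interval gives $\int|u'|^2=O(E_0^{3/4})$. These bounds contradict $\mathcal H\ge E_0/2$. So $|u|+|u'|\le C$, uniformly for $\delta\le1$.

When $f=0$, the only bounded stationary solution is zero. Indeed, (18) puts $u$ in $L^2$, so $\mathcal J$ vanishes at both ends and $\int|u|^2=0$. By compactness there is therefore an $X_*$ such that every stationary state satisfies $|u|<1/8$ for $|x|\ge X_*/\delta$.

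On the remaining interval, sample $u$ on a sufficiently fine fixed mesh and round its values to a sufficiently fine fixed grid. There are at most $\exp(C/\delta)$ outcomes, and states with the same outcome are not distinguishable. This proves (iii).

Thus one Gaussian beam can store $w^{1+o(1)}$ bits in stable states of broken symmetry. The result is asymptotic: the thresholds on $\epsilon$ and $\delta$ are not explicit, and it does not cover the particular values $\Gamma=0.15$, $\theta=0.4$ of [1]. Whether the capacity is exactly proportional to $w$, and how a chosen chain can be excited, remain open.

---

[1] J. P. Torres, J. Boyce and R. Y. Chiao, "Bilateral symmetry breaking in a nonlinear Fabry-Perot cavity exhibiting optical tristability" (1999).

[2] Y. Xu and S. Coen, Opt. Lett. **39**, 3492 (2014).

[3] J. Rossi, R. Carretero-González, P. G. Kevrekidis and M. Haragus, J. Phys. A **49**, 455201 (2016).

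[4] I. Hendry *et al.*, Phys. Rev. A **97**, 053834 (2018); arXiv:1803.10203.

[5] T. Maggipinto, M. Brambilla, G. K. Harkness and W. J. Firth, Phys. Rev. E **62**, 8726 (2000).

[6] "Soliton self-excitation under pulsed driving in a Kerr resonator," arXiv:2506.10307.

[7] L. Bengel, arXiv:2312.08205.

[8] L. Bengel and B. de Rijk, arXiv:2502.03189.

[9] L. Bengel and B. de Rijk, arXiv:2608.14077.

[10] B. A. Malomed, Phys. Rev. A **44**, 6954 (1991); P. Parra-Rivas, D. Gomila, P. Colet and L. Gelens, Eur. Phys. J. D **71**, 198 (2017).

[11] B. Sandstede, Trans. Amer. Math. Soc. **350**, 429 (1998).

[12] S. Zelik and A. Mielke, Mem. Amer. Math. Soc. **198**, no. 925 (2009).

[13] L. A. Lugiato and R. Lefever, Phys. Rev. Lett. **58**, 2209 (1987).

[14] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[15] M. Stanislavova and A. Stefanov, J. Math. Phys. **59**, 101502 (2018).

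[16] J. Prüss, Trans. Amer. Math. Soc. **284**, 847 (1984).
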